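# Exact BMS₃ blocks from monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute highest-weight BMS₃ blocks at finite central charges, with no assumption that any operator is light. Our main result concerns $n$ pairs of operators, each fusing into the identity or into another family of vanishing boost weight. The block is a global $sl_2$ block evaluated at the fixed points of a monodromy group, times a finite Jacobian and an exponential. The derivation makes both halves of the BMS monodromy method exact. It also gives the four-point block for generic exchange. As an application, we show that the first thermal image of the OPE singularity in a heavy state is not removed at finite central charge: the exact identity block has two inverse square root singularities in its place.

## 1 Introduction

Field theories with BMS₃ symmetry are candidate duals of gravity in three-dimensional flat space. Their correlators decompose into blocks fixed by symmetry. The identity block describes purely gravitational exchange, and it is the basis of arguments for eigenstate thermalization (ETH).

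These blocks have so far been computed at large central charge $c_M$. The global blocks were found in [2]. Hijano [1] set up a pair of monodromy problems, one for each current, and solved them to first order in the weights of two light operators in a heavy background. Merbis and Riegler [3] obtained one-loop corrections to the identity block. Ammon et al. [4] proved semi-classical exponentiation and computed perturbatively heavy and heavy-light vacuum blocks. Hao and Takahashi [5] treated heavy-light blocks by a change of coordinates, in the spirit of [6]. Most recently, Yu [7] found the $1/c_M$ correction for light operators, and stressed that exchange with boost weight $\xi=0$ is not a limit of generic exchange.

For generic exchange there is also a closely related Virasoro result. Chae [8, appendix C.4] uses a BRST argument to evaluate the order $c^0$ term that survives in a product of two generic Virasoro blocks whose classical terms cancel. The same term appears when Virasoro blocks are contracted to BMS₃. That argument uses generic Verma modules and varies their weights, so it does not reach the identity. The general exponentiation theorem of [9] also excludes vacuum exchange.

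In this paper we solve the $\xi=0$ sector exactly, for any number of arbitrarily heavy pairs. Section 2 defines the blocks and constructs three charges that commute with the BMS₃ algebra. Section 3 uses them to derive the main formula. Section 4 applies the method to generic exchange, and section 5 studies singularities. We conclude in section 6. The appendices contain a technical step and some checks.

### 1.1 Summary of results

Take $n$ pairs of identical primaries. Pair $i$ has weights $(\Delta_i,\xi_i)$ and sits at the points $(u_k,v_k)$, $k=2i-1,2i$. A weight carrying a point label $k$ is that of the corresponding pair. We assume $c_M\neq0$ and

$$\beta_i=\sqrt{1-24\xi_i/c_M}\notin\mathbb Z .$$

Integer values follow by continuity, since the level expansion is polynomial in the external weights.

Consider the equation

$$\psi''+\frac{6}{c_M}\mathcal M(z)\,\psi=0,\qquad \mathcal M(z)=\sum_{k}\left[\frac{\xi_k}{(z-u_k)^2}+\frac{p_k}{z-u_k}\right].\tag{1.1}$$

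Fix the $p_k$ by requiring trivial monodromy around each pair, on the branch where $\mathcal M\to0$ as the separations $t_i=u_{2i-1}-u_{2i}$ go to zero. We will see that $p_k=\partial W/\partial u_k$, with $W=-2\sum_i\xi_i\log t_i+O(t)$.

Let $P(z)$ be the ratio of solutions that behaves as $z+O(1/z)$ at infinity. Around either point of pair $i$, $P$ undergoes a Möbius transformation. Call its fixed points $w_{2i-1},w_{2i}$, ordered so that $\tau_i=w_{2i-1}-w_{2i}\approx\beta_it_i$. Finally, define

$$D=\sum_i(\Delta_i-1)\frac{\partial}{\partial\xi_i}+(c_L-26)\frac{\partial}{\partial c_M}.\tag{1.2}$$

**Main result.** Let pair $i$ fuse into the family of a primary with weights $(h_i,0)$, where either $2h_i\notin\mathbb Z_{\le0}$ or the primary is the identity. Let $g(x_1,\dots,x_n)$ be the correlator of these $n$ primaries. The contribution of their full BMS₃ families converges for small $t_i$ and equals

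$$\boxed{\;\mathcal F=e^{v\cdot p+DW}\,\det\!\Big(\frac{\partial w_k}{\partial u_l}\Big)\prod_{i=1}^n\Big[\beta_i^{1-h_i}\,\tau_i^{h_i-2}\,{}_1F_1\big(h_i;2h_i;\tau_i\partial_{x_i}\big)\Big]\,g(x)\Big|_{x_i=w_{2i}}\;}\tag{1.3}$$

The ${}_1F_1$ operator is the global $sl_2$ OPE, and is to be read as $1$ for the identity. In particular, the $2n$-point identity block is

$$\mathcal F_{\mathbf 1}=e^{v\cdot p+DW}\,\det\!\Big(\frac{\partial w_k}{\partial u_l}\Big)\prod_{i=1}^n\frac{\beta_i}{(w_{2i-1}-w_{2i})^2}.\tag{1.4}$$

For four points we call the pairs $L$ and $H$, without implying anything about their weights. Put $L$ at $(u,v)$ and $(0,0)$, and $H$ at $(\infty,0)$ and $(1,0)$. With $\eta(u)=w_{12}w_{34}/(w_{13}w_{24})$ and $p=\partial_uW$,

$$\mathcal F_h=(\beta_L\beta_H)^{1-h}\,e^{vp+DW}\,\frac{d\eta}{du}\,\eta^{h-2}\,{}_2F_1(h,h;2h;\eta).\tag{1.5}$$

**Generic exchange.** For four arbitrary external primaries and an exchanged family with $\beta_\alpha\notin\mathbb Z$, the same method gives

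$$\mathcal F_\alpha=e^{vp+DW}\,\frac{\partial p}{\partial\xi_\alpha}.\tag{1.6}$$

Here the monodromy has trace $-2\cos\pi\beta_\alpha$, and the sum in $D$ runs over all five families. This is the exact form of the block of [1]. It is the BMS counterpart of the identity in [8], and we include it to complete the picture.

**Singularities.** Let $\beta_H=i\omega$ with $\omega>0$, the regime of flat space cosmologies, and let $\xi_L/c_M$ be small and non-zero. For all $c_L,\Delta_L,\Delta_H$ and $v$, the exact identity block diverges as $(u-u_\pm)^{-1/2}$ at two points $u_\pm$ near $1-e^{-2\pi/\omega}$. Its level expansion therefore has radius of convergence less than one.

## 2 BMS₃ field theory

Contour integrals include a factor $1/2\pi i$ throughout, and $\partial_k=\partial/\partial u_k$.

### 2.1 The algebra and its Ward identities

The algebra is

$$\begin{aligned}[L_a,L_b]&=(a-b)L_{a+b}+\tfrac{c_L}{12}(a^3-a)\delta_{a+b,0},\\ [L_a,M_b]&=(a-b)M_{a+b}+\tfrac{c_M}{12}(a^3-a)\delta_{a+b,0},\qquad [M_a,M_b]=0.\end{aligned}\tag{2.1}$$

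We use the currents $L(z)=\sum L_az^{-a-2}$ and $M(z)=\sum M_az^{-a-2}$. Inserting $M(z)$ in a correlator of primaries acts as $\mathcal M(z)$ in (1.1), with $p_k$ replaced by $\partial_{v_k}$. Inserting $L(z)$ acts as

$$\mathcal L(z)=\sum_k\left[\frac{2\xi_kv_k}{(z-u_k)^3}+\frac{\Delta_k+v_k\partial_{v_k}}{(z-u_k)^2}+\frac{1}{z-u_k}\partial_k\right].\tag{2.2}$$

### 2.2 The blocks

We use the following facts, valid for $c_M\ne0$ [10,11].

- The Verma module of weights $(\Delta,\xi)$ is irreducible unless $\sqrt{1-24\xi/c_M}$ is a non-zero integer.
- For weights $(h,0)$ with $2h\notin\mathbb Z_{\le0}$, the quotient by the submodule generated by $M_{-1}|h\rangle$ is irreducible.
- For $h=0$, removing $L_{-1}|0\rangle$ as well gives the irreducible vacuum module.

These null vectors decouple from a pair of identical primaries. The inverse Gram matrix of the quotient then gives the OPE of pair $i$ in the form

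$$t_i^{h_i-2\Delta_i}e^{-2\xi_is_i}\sum_{N\ge0}t_i^N\,\Omega_{i,N}(x_i),\qquad x_i=u_{2i},\quad s_i=\frac{v_{2i-1}-v_{2i}}{t_i}.\tag{2.3}$$

Here $\Omega_{i,0}$ is the primary, and $\Omega_{i,N}$ is $e^{v_{2i}M_{-1}}e^{s_iM_0}$ acting on a state of level $N$. Both $M_{-1}$ and $M_0$ kill the primary and turn $L$'s into $M$'s. Hence $\Omega_{i,N}$ is polynomial in $s_i$ and $v_{2i}$.

The Ward identities express correlators of the $\Omega$'s as differential operators acting on $g(x)$. This defines $\mathcal F[g]$ as a formal series in the $t_i$. If the $i$-th family is the identity, $g$ is independent of $x_i$.

### 2.3 The uniformizing map as a field

Take free fields with $\Pi(z)P(z')\sim1/(z-z')$ and no other contractions, and set

$$L=\,:\!\Pi P'\!:+\frac{c_L-2}{24}\Big(\frac{P''}{P'}\Big)',\qquad M=\frac{c_M}{12}S(P,z),\tag{2.4}$$

where $S$ is the Schwarzian. We allow arbitrary powers of $P'$. Wick's theorem still gives finite sums, because all fields are polynomial in $\Pi$. This realization is a relative of the geometric action used in [3] and of the oscillator construction of [4].

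The first term of $L$ has central charge $2$, and generates reparametrizations under which $P$ is a scalar. For $j=P''/P'$ one finds

$$:\!\Pi P'\!:(z)\;j'(y)\sim\frac{6}{(z-y)^4}+\frac{2j}{(z-y)^3}+\frac{2j'}{(z-y)^2}+\frac{j''}{z-y},$$

$$j'(z):\!\Pi P'\!:(y)\sim\frac{6}{(z-y)^4}-\frac{2j}{(z-y)^3}.$$

So $L$ is a Virasoro current of central charge $c_L$. The transformation law of the Schwarzian gives the rest of (2.1).

For any polynomial $\chi$, the field $(P')^h\chi(P)$ is a primary of weights $(h,0)$ annihilated by $M_{-1}$. For the identity we take $h=0$ and $\chi=1$. The modules of section 2.2 therefore map into the free-field algebra.

We define correlators by performing all Wick contractions and then setting $\Pi=0$ and $P(z)=z$. The primaries have $g=\prod_i\chi_i(x_i)$. Correlators with an insertion of $L(z)$ or $M(z)$ are rational in $z$ and vanish at infinity, so they equal the sum of their poles. These are the Ward identities. The free fields thus compute $\mathcal F[g]$ for polynomial $g$. This suffices, because each order in $t$ involves finitely many derivatives of $g$.

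The benefit is that we can also insert

$$\psi_1=(P')^{-1/2},\qquad\psi_2=P\,(P')^{-1/2}.\tag{2.5}$$

These fields obey $\psi''+(6/c_M)M\psi=0$ and have unit Wronskian. Their correlators are single-valued in $z$ at each order in $t$. Inside any correlator they behave at infinity as

$$\psi_1=1+O(z^{-2}),\qquad\psi_2=z+O(z^{-1}).\tag{2.6}$$

### 2.4 Charges that commute with BMS₃

Let $X$ be a primary of weights $(-1,0)$ that commutes with $M$ and obeys

$$\frac{c_M}{12}X'''+2MX'+M'X=0.\tag{2.7}$$

Define

$$Q=\oint dz\,:\!(L-\kappa M)X\!:\,,\qquad\kappa=\frac{c_L-26}{c_M}.\tag{2.8}$$

The commutator $[Q,M(z)]$ is the left side of (2.7), so it vanishes. Up to a total derivative, the integrand of $Q$ is the weight one field

$$J=\big(L_{-2}+\tfrac32L_{-1}^2-\kappa M_{-2}\big)X .$$

At $\kappa=0$ this is the familiar level two null state of the critical string. Using $M_{-1}X=0$,

$$L_1J=(3-3)L_{-1}X=0,\qquad L_2J=\Big(\frac{c_L}2-4-9-\frac{\kappa c_M}2\Big)X=0 .$$

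So $J$ is a Virasoro primary of weight one, and $Q$ commutes with every $L_a$ as well.

For each polynomial $Y$ of degree at most two, $X=Y(P)/P'$ is quadratic in the fields (2.5) and solves (2.7). Call the resulting charge $Q_Y$. On a weight $h$ primary $\Phi$ built from $P$ it acts as $X\Phi'+hX'\Phi$, which gives

$$Q_Y\,(P')^h\chi(P)=(P')^h\,\big(Y\chi'+hY'\chi\big)(P).\tag{2.9}$$

Since $Q_Y$ commutes with the algebra, it acts in the same way on all descendants. Inserting it on a small circle $C_i$ around pair $i$ therefore replaces $g$ by

$$Y_i\cdot g=\big(Y(x_i)\partial_{x_i}+h_iY'(x_i)\big)g.\tag{2.10}$$

## 3 Exact monodromy method

### 3.1 The monodromy of $\mathcal M$

Let $\hat{\mathcal F}$ be the block, possibly with extra insertions built from $P$ alone, divided by the prefactors in (2.3). It is a series in $t$ whose coefficients are polynomials in $s_i$ and $v_{2i}$. The field $M$ has no contraction with the extra insertions. Its Ward identity therefore says that it acts on $\hat{\mathcal F}$ as

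$$\mathcal M(z)=\sum_i\left[\frac{\xi_it_i^2}{(z-u_{2i-1})^2(z-u_{2i})^2}+\frac{a_i}{(z-u_{2i-1})(z-u_{2i})}+\frac{b_i}{z-u_{2i}}\right],\tag{3.1}$$

where $a_i=\partial_{s_i}$, and $b_i=\partial_{v_{2i}}$ at fixed $s_i$. This is (1.1) with $a_i=t_ip_{2i-1}+2\xi_i$ and $b_i=p_{2i-1}+p_{2i}$. Any power series in $(a,b,t)$ acts on $\hat{\mathcal F}$, with finite sums at each order.

Regard $a,b$ for a moment as numbers, and let $R_i(a,b,t)$ be the monodromy matrix of (1.1) around $C_i$, based at $z_0\in C_i$. It is holomorphic near the origin.

Let $\Psi(z)$ be the Wronskian matrix of the fields (2.5), and insert $\Psi(z)\Psi(z_0)^{-1}$ into $\hat{\mathcal F}$. The result solves the first-order form of (1.1) with the operator (3.1), and reduces to $\hat{\mathcal F}$ times the unit matrix at $z=z_0$. It is also single-valued. Therefore

$$\big(R_i(a,b,t)-1\big)\hat{\mathcal F}=0.\tag{3.2}$$

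To first order in $(a,b,t)$, the entries of $R_i-1$ span the moments $\oint_{C_i}(z-x_i)^r\mathcal M\,dz$ with $r=0,1,2$. To this order the moments are $b_i$, $a_i$ and $0$. Choose for each $i$ two linear combinations of entries whose linear terms are $a_i$ and $b_i$.

By the implicit function theorem, these $2n$ functions have a unique small common zero $(a^*(u),b^*(u))$. It is holomorphic in $u$ and in $\xi_i/c_M$, and it vanishes at $t=0$. The same functions generate the ideal $(a-a^*,b-b^*)$, so (3.2) implies

$$(a_i-a_i^*)\hat{\mathcal F}=(b_i-b_i^*)\hat{\mathcal F}=0 .$$

Applying (3.2) to the identity block, for which $\hat{\mathcal F}=1+O(t)$, shows that all entries of $R_i-1$ vanish at $(a^*,b^*)$. Thus the monodromy problem has a unique small solution $p(u)$, and

$$\mathcal F[g]=e^{v\cdot p(u)}A[g](u)\tag{3.3}$$

with $A$ independent of $v$. From now on $\mathcal M$ denotes the corresponding c-number function.

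A correlator containing $\psi_1(z)$ or $\psi_2(z)$ now solves the c-number equation (1.1), with the behavior (2.6). This shows that $\mathcal M=O(z^{-4})$. It also shows that the insertion simply multiplies the correlator by the unique classical solution with that behavior. We can remove insertions one at a time in this way. In particular, $X=Y(P)/P'$ may be replaced by its classical value.

We record one consequence of trivial monodromy. Vary the positions or the parameters along the family of solutions. Then $Z=\delta P/P'$ is single-valued on $C_i$, and

$$c_M\,\delta(\mathcal M/c_M)=\tfrac{c_M}{12}Z'''+2\mathcal MZ'+\mathcal M'Z.$$

Integrating by parts and using (2.7),

$$\oint_{C_i}dz\,X\,\delta(\mathcal M/c_M)=0.\tag{3.4}$$

### 3.2 The monodromy of $\mathcal L$

Normal ordering removes the poles of $L$ at the position of $X$, and leaves the terms (2.2). The Ward identity of $Q_Y$ is therefore

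$$\oint_{C_i}dz\,\big(\mathcal L(z)-\kappa\mathcal M(z)\big)\big(X(z)\,\mathcal F[g]\big)=\mathcal F[Y_i\cdot g].\tag{3.5}$$

The derivatives in $\mathcal L$ act on the classical function $X$ as well as on $\mathcal F$. This term is subleading at large $c_M$, and it is the origin of the Jacobian.

Substitute (3.3) and use

$$\frac{\partial_k(XA)}{z-u_k}=\partial_k\Big(\frac{XA}{z-u_k}\Big)-\frac{XA}{(z-u_k)^2},$$

$$\sum_k\frac{\Delta_k-1}{(z-u_k)^2}-\kappa\mathcal M=c_MD\Big(\frac{\mathcal M}{c_M}\Big)-\sum_k\frac{Dp_k}{z-u_k}.$$

The integrand of (3.5) becomes $e^{v\cdot p}$ times

$$\sum_k(\partial_k-Dp_k)\frac{XA}{z-u_k}+XA\left[c_MD\Big(\frac{\mathcal M}{c_M}\Big)+\sum_lv_l\,\partial_l\mathcal M+\sum_{k,l}v_l\frac{\partial_kp_l-\partial_lp_k}{z-u_k}\right].$$

The first two terms in the square bracket integrate to zero by (3.4). Define a vector field on the space of positions by

$$V^k=\oint_{C_i}dz\,\frac{X(z)}{z-u_k}.\tag{3.6}$$

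The terms of (3.5) of degree one and zero in $v$ then give

$$\sum_kV^k(\partial_kp_l-\partial_lp_k)=0,\tag{3.7}$$

$$\sum_k(\partial_k-Dp_k)\big(V^kA[g]\big)=A[Y_i\cdot g].\tag{3.8}$$

### 3.3 Solution in terms of fixed points

Appendix A shows that the $w_k$ are holomorphic near $t=0$, with

$$w_{2i}=x_i+O(t),\qquad\tau_i=\beta_it_i\big(1+O(t)\big).\tag{3.9}$$

They are therefore coordinates, and $\det(\partial w/\partial u)=\prod_i\beta_i+O(t)$. We claim that in these coordinates

$$V=Y(w_{2i-1})\frac{\partial}{\partial w_{2i-1}}+Y(w_{2i})\frac{\partial}{\partial w_{2i}}.\tag{3.10}$$

To see this, let $\hat X(z)=\oint_{C_i}X(y)\,dy/(y-z)$. This function is holomorphic off $C_i$, is $O(1/z)$ at infinity, and has $\hat X(u_k)=V^k$. Its value just inside $C_i$ exceeds its value just outside by $X$.

Transport $P$ along $z\to z+\varepsilon\hat X(z)$, which gives $P-\varepsilon\hat XP'$ to first order. This has a jump $-\varepsilon Y(P)$ across $C_i$. We remove the jump by composing the inner piece with the infinitesimal Möbius map $w\to w+\varepsilon Y(w)$.

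The resulting function has the original exponents at the displaced points $u_k+\varepsilon V^k$. It has trivial monodromy around every pair, and it behaves as $z+O(1/z)$. By the uniqueness found in section 3.1, it is the map $P$ of the displaced configuration. The local monodromies of pair $i$ have been conjugated by $w\to w+\varepsilon Y(w)$, and all the others are unchanged. This proves (3.10).

As $i$ and $Y$ vary, the fields (3.10) span all directions when the $t_i$ are non-zero. So (3.7) says that

$$\sum_kp_k\,du_k=\sum_i\Big[(a_i^*-2\xi_i)\frac{dt_i}{t_i}+b_i^*\,dx_i\Big]$$

is closed. Its residue at $t_i=0$ is then constant, and equals $-2\xi_i$. Hence $p_k=\partial_kW$, where $W+2\sum_i\xi_i\log t_i$ is holomorphic and can be taken to vanish at $t=0$.

Now write

$$A[g]=e^{DW}\det\!\Big(\frac{\partial w}{\partial u}\Big)\prod_i\beta_i^{1-h_i}\;G[g](w).$$

The exponential removes $Dp_k$ from (3.8). The Jacobian converts the divergence in $u$ into a divergence in $w$. We are left with

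$$\sum_{k=2i-1}^{2i}\frac{\partial}{\partial w_k}\big(Y(w_k)\,G[g]\big)=G[Y_i\cdot g].\tag{3.11}$$

These are the global $sl_2$ Ward identities for the OPE of two fields of weight one. All dependence on the central charges and the external weights has disappeared.

By (2.3) and (3.9), the solution has the form

$$G[g]=\sum_{N\in\mathbb N^n}\prod_i\tau_i^{h_i-2+N_i}\,(K_Ng)(w_2,w_4,\dots,w_{2n}),$$

with differential operators $K_N$ and $K_0=1$. We impose (3.11) for the three choices of $Y$.

- $Y=1$ makes the coefficients of $K_N$ constant.
- $Y=w$ gives $K_N=k_N\prod_i\partial_{x_i}^{N_i}$. For the identity family, only $N_i=0$ survives.
- $Y=w^2$ gives $N_i(2h_i+N_i-1)\,k_N=(h_i+N_i-1)\,k_{N-e_i}$ for every other family.

Therefore $k_N=\prod_i (h_i)_{N_i}/\big(N_i!\,(2h_i)_{N_i}\big)$, which is (1.3). For $g$ holomorphic near $x$, the right side of (1.3) is a leading power times a function holomorphic at $t=0$, at fixed $s_i$ and $v_{2i}$. So the level expansion converges. This completes the derivation of the main result.

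### 3.4 Four-point function

For $n=2$ and $g=(x_1-x_2)^{-2h}$, the function $G$ is the usual global block,

$$G=w_{12}^{-2}w_{34}^{-2}\,\eta^h\,{}_2F_1(h,h;2h;\eta).$$

It remains to evaluate the Jacobian. Write the four points as $\sigma^{-1}(u,0,\infty,1)$ and the fixed points as $\tilde\sigma^{-1}(\eta,0,\infty,1)$, with $\sigma,\tilde\sigma$ Möbius maps. In terms of a Haar form,

$$\frac{d^4u}{u_{12}^2u_{34}^2}=\frac{du}{u^2}\,d\sigma,\qquad\frac{d^4w}{w_{12}^2w_{34}^2}=\frac{d\eta}{\eta^2}\,d\tilde\sigma .$$

Let $P_u$ be the ratio of solutions for the points $(u,0,\infty,1)$ whose fixed points are $(\eta,0,\infty,1)$. The normalization $P=z+O(1/z)$ says that $\tilde\sigma$ and $P_u\circ\sigma$ have the same 2-jet at infinity.

Parametrize a Möbius map by its 2-jet $(z_0,z_1,z_2)$. The Haar form is then proportional to $dz_0\,dz_1\,dz_2/z_1^3$. It is unchanged by

$$(z_0,z_1,z_2)\to\big(P_u(z_0),\;P_u'z_1,\;P_u'z_2+P_u''z_1^2\big).$$

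So $d\tilde\sigma=d\sigma$ at fixed $u$, and

$$\frac{\det(\partial w/\partial u)}{w_{12}^2w_{34}^2}=\frac{1}{u_{12}^2u_{34}^2}\,\frac{u^2}{\eta^2}\frac{d\eta}{du}.$$

Since $\mathcal M=O(z^{-4})$, the function $W+2\xi_L\log u_{12}+2\xi_H\log u_{34}$ depends only on $u$. Sending $u_3\to\infty$ gives (1.5).

## 4 Generic exchange

Consider $\mathcal F_\alpha=\langle4|O_3(1,0)\,\mathcal P_\alpha\,O_2(u,v)|1\rangle$, where $\mathcal P_\alpha$ projects on a Verma module with $\beta_\alpha\notin\mathbb Z$. We replace the free fields by functions of the commuting modes $M_r$.

Near $M(z)=\xi_\alpha/z^2$, the monodromy of $\psi''+(6/c_M)M\psi=0$ around a circle has distinct eigenvalues. Let $T$ be its trace. Let $X=\psi_+\psi_-=\sum_rX_rz^{1-r}$ be the product of its eigenfunctions, normalized to have Wronskian $\beta_\alpha$, so that $X=z$ for the unperturbed potential.

Both $T$ and $X_r$ are power series in $M_0-\xi_\alpha$ and the non-zero modes, of total mode number $0$ and $r$ respectively. Only finitely many terms act on any state of the module. Commutators with $L_r$ are reparametrizations of the differential equation. Hence $T$ is central, and $X$ satisfies the hypotheses of section 2.4.

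Using $[L_{-1},X_1]=X_0$, the charge (2.8) is

$$Q=\sum_{r>0}(L_{-r}X_r+X_{-r}L_r)+X_0(L_0-1)-\kappa\sum_rM_rX_{-r}.$$

Evaluating $T$ and $Q$ on the primary, we find that on the whole module

$$T=-2\cos\pi\beta_\alpha,\qquad Q=\Delta_\alpha-1-\kappa\xi_\alpha.\tag{4.1}$$

Next to the projector, the Ward identities give $M_0=u\partial_v+\xi_1+\xi_2$ and, for $r>0$,

$$M_r=u^r(M_0+r\xi_2-\xi_1),\qquad M_{-r}=M_0+r\xi_3-\xi_4.\tag{4.2}$$

This is the potential (1.1), expanded on a circle $|u|\ll|z|\ll1$. At $u=0$ we have $T=-2\cos\pi\sqrt{1-24M_0/c_M}$, whose derivative at $M_0=\xi_\alpha$ is non-zero. As in section 3.1, the first equation in (4.1) forces $M_0$ to act as its holomorphic root $\mu(u)=\xi_\alpha+O(u)$. Thus $\mathcal F_\alpha\propto e^{vp}$ with $up=\mu-\xi_1-\xi_2$, and every $M_r$ and $X_r$ becomes a c-number.

Set $v=0$, $\theta=u\partial_u$ and $f=u^{\Delta_1+\Delta_2}\mathcal F_\alpha$. Moving each $L_{\pm r}$ onto the adjacent pair of operators, the terms of $Q$ give

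$$L_{-r}X_r\to\big(\theta+r(\Delta_3-1)-\Delta_4\big)(X_rf),$$

$$X_{-r}L_r\to\big(\theta+r(\Delta_2-1)-\Delta_1\big)(u^rX_{-r}f),$$

and $X_0(L_0-1)\to(\theta-1)(X_0f)$. Define $\mathcal V=X_0+\sum_{r>0}(X_r+u^rX_{-r})$. Comparing with $D$ applied to (4.2), the second equation in (4.1) becomes

$$(\theta-1-D\mu)(\mathcal Vf)+f\sum_rX_{-r}(DM_r-\kappa M_r)=(\Delta_\alpha-1-\kappa\xi_\alpha)f.\tag{4.3}$$

For a variation of the parameters, integrate $(\psi_-\delta\psi_+'-\psi_-'\delta\psi_+)'=-6X\,\delta(\mathcal M/c_M)$ around the circle. This gives

$$\sum_rX_{-r}\,\delta(M_r/c_M)=\delta(\xi_\alpha/c_M).$$

For $\delta=D$, this cancels the sum in (4.3) against the right side. For $\delta=\partial_{\xi_\alpha}$, it gives $\mathcal V=1/\partial_{\xi_\alpha}\mu$. Integrating $(\theta-1-D\mu)(\mathcal Vf)=0$ with $f\sim u^{\Delta_\alpha}$ yields (1.6), where $\partial_uW=p$ and $W=(\xi_\alpha-\xi_1-\xi_2)\log u+O(u)$.

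## 5 Forbidden singularities at finite central charge

In the probe limit the identity block is thermal, and is singular at the images $u=1-e^{-2\pi m/\omega}$ of the OPE limit. Faulkner and Wang [12] found that backreaction splits such a pole of the accessory parameter into two branch points, provided a certain quadratic coefficient is non-zero. For Virasoro blocks they argued that the cuts dissolve into zeros at finite $c$. We follow their local analysis, show that the coefficient is non-zero, and then apply (1.5).

Set $\epsilon=6\xi_L/c_M$, $1-u=e^{-\ell}$ and $1-z=e^{-\zeta}$. Equation (1.1) becomes

$$\partial_\zeta^2\psi+\Big(\frac{\omega^2}4+\epsilon K^2+\gamma K\Big)\psi=0,\qquad K=\frac{\sinh(\ell/2)}{2\sinh(\zeta/2)\sinh((\ell-\zeta)/2)},\tag{5.1}$$

where $\gamma$ is an invertible affine function of $p$. The Frobenius solutions at $\zeta=0$ are

$$\phi_\pm=\zeta^{(1\pm\beta_L)/2}\Big(1-\frac{\gamma+\epsilon\coth(\ell/2)}{1\pm\beta_L}\,\zeta+\dots\Big).$$

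At order $\zeta^k$ the recursion divides by $k(k\pm\beta_L)$. So both $\phi_+$ and $\tilde\phi_-=(1-\beta_L)\phi_-$ are holomorphic at $\epsilon=0$.

Equation (5.1) is symmetric under $\zeta\to\ell-\zeta$. For small $\epsilon\ne0$, the monodromy around the pair is therefore trivial exactly when the Wronskian

$$E(\ell,\gamma,\epsilon)=\mathrm{Wr}_\zeta\big(\phi_+(\zeta),\,\tilde\phi_-(\ell-\zeta)\big)$$

vanishes.

At $\epsilon=0$ we have $\tilde\phi_-=-\gamma\phi_+$, so $E=\gamma\,\phi_+(\ell)$. Perturbation theory in $\gamma$ gives

$$E(\ell,\gamma,0)=\frac{2\gamma}\omega\sin\frac{\omega\ell}2-\frac{4\gamma^2}{\omega^2}\int_0^\ell d\zeta\,K\sin\frac{\omega\zeta}2\sin\frac{\omega(\ell-\zeta)}2+O(\gamma^3).$$

At $\gamma=0$ and first order in $\epsilon$, the function $\tilde\phi_-$ solves the free equation with initial value $2\epsilon$ and slope $-\epsilon\coth(\ell/2)$. Hence

$$\partial_\epsilon E(\ell,0,0)=\frac2\omega\coth\frac\ell2\,\sin\frac{\omega\ell}2-2\cos\frac{\omega\ell}2 .$$

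Let $\ell_0=2\pi/\omega$. On compact subsets of $0<\ell<\ell_0$ there is a unique small root $\gamma=O(\epsilon)$. It continues the solution of section 3.1, which has $\gamma=0$ at $\epsilon=0$. Near $\ell_0$,

$$E=2\epsilon-\gamma(\ell-\ell_0)-B\gamma^2+\dots,\qquad B=\frac4{\omega^2}\int_0^{\ell_0}d\zeta\,K\sin^2\frac{\omega\zeta}2>0.\tag{5.2}$$

The omitted terms are at least cubic in $(\gamma,\ell-\ell_0,\sqrt\epsilon)$.

By Weierstrass preparation, $E$ has exactly two roots $\gamma$ in a fixed neighborhood of $(\ell_0,0,0)$, and one of them is our branch. For small $\epsilon\neq0$ their discriminant has two simple zeros,

$$\ell_\pm=\ell_0\pm i\sqrt{8B\epsilon}+O(\epsilon).\tag{5.3}$$

Near either point, $\gamma$ is holomorphic in $\lambda=\sqrt{\ell-\ell_\pm}$, with $d\gamma/d\lambda\ne0$ at $\lambda=0$.

We now examine the factors of $\mathcal F_{\mathbf 1}=\beta_L\beta_H\,e^{vp+DW}\eta^{-2}\,d\eta/du$.

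*The exponential is finite and non-zero.* The function $D\gamma=-DE/\partial_\gamma E$ has at most a simple pole in $\lambda$, while $du$ is $\lambda\,d\lambda$ times a holomorphic function. So $DW=\int Dp\,du$ is holomorphic in $\lambda$, as is $p$.

*The cross-ratio $\eta$ is finite and non-zero.* The two fixed points within a pair are distinct, because $\beta_L,\beta_H\notin\mathbb Z$. If the two pairs shared a fixed point, one solution $\psi$ would be a Frobenius solution at all four points. Its exponents would add up to one within each pair. In a frame where infinity is regular, the finite residues of $\psi'/\psi$ would then sum to at least two. This contradicts $\psi=O(z)$. So the four fixed points are distinct, and $\eta$ is holomorphic and non-zero in $\lambda$.

*The derivative $d\eta/d\lambda$ is non-zero at $\lambda=0$.* Suppose it vanished. After a Möbius transformation all the $w_k$ would be stationary, and so would all the monodromies. Then $Z=\partial_\lambda P/P'$ would be a single-valued holomorphic vector field.

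The punctures are also stationary, since $d\ell/d\lambda=0$ there. Near a puncture $u_k$, a Möbius transform of $P$ equals $(z-u_k)^{\beta}$ times a non-vanishing holomorphic function, so $Z(u_k)=0$. A holomorphic vector field on the sphere with four zeros vanishes. The potential would thus be stationary, contradicting $d\gamma/d\lambda\neq0$.

Together these facts give

$$\mathcal F_{\mathbf 1}=\frac{c_\pm}{\sqrt{u-u_\pm}}+O(1),\qquad c_\pm\ne0,\qquad u_\pm=1-e^{-\ell_\pm}.\tag{5.4}$$

The continuation stays close to the interval $0<u\le1-e^{-2\pi/\omega}$. The radius of convergence of the level expansion is therefore at most $1-e^{-2\pi/\omega}+o(1)$ as $\epsilon\to0$.

## 6 Discussion

Once operator ordering is taken into account, the BMS monodromy method receives no corrections. Ordering has two effects. It shifts $\Delta\to\Delta-1$ and $c_L\to c_L-26$, and it produces a finite Jacobian. A term $26/c_M$ already appears in the null multiplet of [1], where it is dropped at large $c_M$.

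The formulas are closed in terms of the linear equation (1.1). For four points this is Heun's equation, whose monodromy data are in general not elementary.

For ETH, the positions of the singularities (5.4) depend only on the ratios $\xi_L/c_M$ and $\xi_H/c_M$. No summation of $1/c_M$ corrections within the identity family can remove them. If a correlator is regular at $u_\pm$, other families must cancel the divergence, so the identity cannot dominate there.

We have considered only highest-weight singlets on the plane. We have not treated exchanged multiplets, the degenerate values $\beta_\alpha=2,3,\dots$, or $\xi=0$ exchange between unequal operators. It is natural to expect that the ordering effects in (1.4) equal a one-loop determinant around a flat geometry with $n$ conical defects, but we have not derived this in the bulk.

## A Fixed points of the monodromy

The local monodromies at the two points of pair $i$ are inverse to each other. Since $\beta_i\notin\mathbb Z$, they have the same two eigenfunctions, and these are the Frobenius solutions at both points. Their product $X$ is holomorphic inside $C_i$ and vanishes at both points. It has the form $Y(P)/P'$, where the roots of $Y$ are the fixed points. Therefore

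$$\oint_{C_i}\frac{X\,dz}{z-u_{2i}}=\oint_{C_i}\frac{X\,dz}{(z-u_{2i-1})(z-u_{2i})}=0 .$$

These linear conditions on $Y$ are holomorphic in $t$. At $t=0$ we have $P=z$, and they read $Y(x_i)=Y'(x_i)=0$. For small $t$ they therefore determine a monic $Y=(w-w_{2i-1})(w-w_{2i})$ with holomorphic coefficients.

The squared Wronskian of the two eigenfunctions is

$$\tau_i^2=X'^2-2XX''-\frac{24}{c_M}\mathcal MX^2=\beta_i^2\,X'(u_{2i-1})^2,$$

where the last form follows by letting $z\to u_{2i-1}$. Moreover,

$$X'(u_{2i-1})=t_i\oint_{C_i}\frac{X\,dz}{(z-u_{2i-1})^2(z-u_{2i})}=t_i\big(1+O(t)\big).$$

So the sum and the difference of the fixed points are both holomorphic, and (3.9) follows.

## B Limiting analysis and checks

**Probe limit, $\xi_\alpha=0$.** For $\xi_L/c_M\to0$ and $\beta=\beta_H$, we have $\eta=1-(1-u)^\beta$ and $W=\xi_L\log(\beta\eta'/\eta^2)$. With $c_L$, the $\Delta$'s and $\xi_L$ held fixed, (1.5) becomes

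$$\mathcal F_h=e^{v\partial_uW}\Big(\frac{\beta\eta'}{\eta^2}\Big)^{\Delta_L}\Big(\frac\eta\beta\Big)^h{}_2F_1(h,h;2h;\eta).$$

This is a global block in the uniformizing coordinate, as in [6].

**Probe limit, $\xi_\alpha\ne0$.** Let $U=1-u$ and $\rho=(1-U^{\beta/2})/(1+U^{\beta/2})$. The accessory parameter of [1] integrates to

$$W=\xi_\alpha\log\frac{4\rho}\beta+\xi_L\log\frac{\beta^2U^{\beta-1}}{(1-U^\beta)^2}.$$

Up to sign and normalization conventions, the block of [1] is the exponential in (1.6) without the shifts. The shifts and the Jacobian multiply it by

$$(\partial_u\log\rho)\,\frac{\beta}{4\rho}\,\frac{(1-U^\beta)^2}{\beta^2U^{\beta-1}}=\frac{(1+U^{\beta/2})^2}{4\,U^{\beta/2}}.$$

Up to a constant, this is the extra factor that appendix D of [1] obtains by contracting Virasoro blocks, and that the leading-order monodromy calculation does not produce.

**A fully backreacted example.** Take $\xi_L=\xi_H=c_M/32$, so that $\beta_L=\beta_H=1/2$. Up to a Möbius map, $P$ is the exponential of the flat coordinate on the covering torus. Its fixed points are $\pm q$ and $\pm1$, where

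$$q=\frac u{16}+\frac{u^2}{32}+\frac{21u^3}{1024}+\dots$$

is the elliptic nome. Hence $\eta=4q/(1+q)^2$. For $c_L=26$ and $\Delta_L=\Delta_H=1$ we have $D=0$, and (1.5) gives

$$\mathcal F_{\mathbf 1}(u,0)=-\frac1{16}\frac d{du}\Big(q+\frac1q\Big)=\frac1{u^2}\Big(1+\frac{19}{256}u^2+\dots\Big).$$

We can compare this with a direct computation. The states $L_{-2}|0\rangle$ and $M_{-2}|0\rangle$ have Gram matrix $\frac12\begin{pmatrix}c_L&c_M\\c_M&0\end{pmatrix}$ and couplings $(\Delta,\xi)$. The level two coefficient is therefore

$$\frac{4\Delta\xi}{c_M}-\frac{2c_L\xi^2}{c_M^2}=\frac18-\frac{13}{256}=\frac{19}{256},$$

in agreement with the exact formula.
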